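\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\gap}{\langle\aleph_0,\aleph_1\rangle\rightarrow
\langle\lambda,\lambda^+\rangle}

\title{On regular reduced products and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $\gap$, and let $D$ be a regular filter on $\lambda$. We give a
short proof of two theorems of Kennedy and Shelah about models in a
vocabulary of size $\le\lambda$. The first embeds models of size
$\le\lambda^+$ into reduced powers modulo $D$, and makes regular
ultrapowers $\lambda^{++}$-universal. The second gives player II a
winning strategy for $\lambda^+$ rounds of the
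Ehrenfeucht--Fra\"\i ss\'e game on reduced products of elementarily
equivalent models. The coherent finite sets behind both theorems are
defined by paths in a graph on $\lambda^+$. The graph is obtained by
applying the transfer hypothesis to one explicit sentence, and no square
principle is quoted.
\end{abstract}

\section{Introduction}

Reduced powers modulo the Fr\'echet filter on $\omega$ are
$\aleph_2$-universal, by the saturation theorem of J\'onsson and Olin
\cite{JO}. Problem 19 of Chang and Keisler \cite{CK} asks whether every
regular ultrapower over $\lambda$ is $\lambda^{++}$-universal. Their
Problem 18 asks whether it depends only on the theory of the model, when
model and vocabulary have size $\le\lambda$. Kennedy and Shelah \cite{KS}
answered the first question positively under $\gap$, and the second under
the further assumption $2^\lambda=\lambda^+$. Their two theorems are
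Theorems~\ref{first} and~\ref{second} below.

Both theorems rest on a finite square principle, Lemma~\ref{main}. For a
given regular filter this principle is in fact equivalent to their
conclusions \cite{KS2}. It holds in ZFC for certain filters \cite{KSV2}
and, granted large cardinals, can fail for a regular ultrafilter
\cite{KSV}. The only derivation of it from $\gap$ that we know is the one
in \cite{KS}. That argument starts from Shelah's theorem \cite{Sh} that
transfer yields the eight-clause principle $\Box^{b^*}_\lambda$. It then
studies a partial order of types of tuples, builds an auxiliary filter on
this order, and pulls the result back to the given filter.

Here we work with the given filter from the start. Each coordinate
determines a graph on $\lambda^+$, and the finite set attached to $\zeta$
consists of the least points of the paths ending at $\zeta$. Coherence is
then automatic, and the bound on the size of the sets takes one paragraph.
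We also deduce both theorems from a single game, so the induction on
formulas used for universality in \cite{KS} is not needed. Apart from the
hypothesis, the proof uses only compactness, \L o\'s's theorem, and
Ehrenfeucht's theorem on finite games.

Several ingredients are borrowed. The sets we build on $\omega_1$ are a
standard form of Todorcevic's subadditive function $\rho$ \cite{T}; see
also \cite{KS0}. Definition~\ref{system} is a stripped-down relative of
$\Box^{b^*}_\lambda$, with labels in the role of its equivalence classes.
Taking least points of paths is the \emph{weak reachability} of Kierstead
and Yang \cite{KY}, familiar from the theory of tree-depth \cite{NO}. The
gluing of strategies in Proposition~\ref{glue} is from \cite{KS}. Our
contribution is the use of paths for Lemma~\ref{main}, together with the
count in Proposition~\ref{count}.

As for the hypothesis $\gap$, we take it in its weakest form: a first
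order \emph{sentence} that has a model of size $\aleph_1$ in which a
distinguished predicate has size $\aleph_0$ also has a model of size
$\lambda^+$ in which that predicate has size $\lambda$. This holds if
$\lambda^{<\lambda}=\lambda$ \cite{C}, and can fail at $\aleph_1$
\cite{Mi}.

\section{Universality}

Throughout, $\lambda$ is infinite and filters are proper. A filter $D$ on
$\lambda$ is \emph{regular} if there are sets $A_\alpha\in D$,
$\alpha<\lambda$, such that each $i<\lambda$ lies in $A_\alpha$ for only
finitely many $\alpha$.

\begin{definition}
Let $\Delta$ be a set of first order formulas, understood to be closed
under substitution of variables. A \emph{$\Delta$-existential sentence} is
the existential closure of a finite conjunction of members of $\Delta$. A
map $a\mapsto g_a/D$ from $M$ to $N^\lambda/D$ is a
\emph{$\Delta$-homomorphism} if, for all $\phi\in\Delta$,
\begin{equation}\label{hom}
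M\models\phi(a_1,\dots,a_k)\ \Longrightarrow\
\{i:N\models\phi(g_{a_1}(i),\dots,g_{a_k}(i))\}\in D .
\end{equation}
On adding to $\Delta$ the negations of its members, we get the notions of
\emph{weakly $\Delta$-existential sentence} and
\emph{$\Delta$-embedding}.
\end{definition}

Condition (\ref{hom}) is the one used in the proof in \cite{KS}. For
general $D$ and $\Delta$ it cannot be replaced by satisfaction in
$N^\lambda/D$: the sentence ``there are at most two elements'' is not
preserved by reduced powers.

\begin{theorem}[{\cite[Theorem 2]{KS}}]\label{first}
Assume $\gap$. Let $D$ be a regular filter on $\lambda$, let $M$ and $N$
be models for a vocabulary $L$ with $|L|\le\lambda$ and
$|M|\le\lambda^+$, and let $\Delta$ be a set of $L$-formulas. If $N$
satisfies all the (weakly) $\Delta$-existential sentences that hold in
$M$, then $M$ has a $\Delta$-homomorphism (a $\Delta$-embedding) into
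$N^\lambda/D$.

If $D$ is an ultrafilter, or $\Delta$ is quantifier-free, the map also
preserves the formulas concerned in the sense of satisfaction in
$N^\lambda/D$.
\end{theorem}

Taking all formulas for $\Delta$ gives:

\begin{corollary}
Assume $\gap$. Let $D$ be a regular ultrafilter on $\lambda$ and $N$ a
model in a vocabulary of size $\le\lambda$. Then every $M\equiv N$ of size
$\le\lambda^+$ embeds elementarily into $N^\lambda/D$.
\end{corollary}

The plan is to play a long game by playing finite games at each
coordinate. The following lemma, which we prove in the next section, says
which earlier rounds are to be remembered at coordinate $i$ in round
$\zeta$.

\begin{lemma}[{\cite[Lemma 4]{KS}}]\label{main}
Assume $\gap$, and let $D$ be a regular filter on $\lambda$. There are
$n_i<\omega$ and sets $u^\zeta_i$, for $i<\lambda$ and $\zeta<\lambda^+$,
with these properties:
\begin{enumerate}
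\item[\rm(i)] $|u^\zeta_i|<n_i$;
\item[\rm(ii)] $u^\zeta_i\subseteq\zeta$;
\item[\rm(iii)] $\{i:B\subseteq u^\zeta_i\}\in D$ for every finite
$B\subseteq\zeta$;
\item[\rm(iv)] $u^\gamma_i=u^\zeta_i\cap\gamma$ whenever
$\gamma\in u^\zeta_i$.
\end{enumerate}
\end{lemma}

In each round of the Ehrenfeucht--Fra\"\i ss\'e game on two structures,
player I picks an element of either structure and player II picks an
element of the other. Player II wins if the pairs so chosen satisfy the
same atomic formulas on both sides. By Ehrenfeucht's theorem \cite{E}, II
has a winning strategy in every game of finite length on two elementarily
equivalent structures in a finite relational vocabulary.

\begin{proposition}\label{glue}
Assume $\gap$. Let $D$ be a regular filter on $\lambda$, and let
$M_i\equiv N_i$, $i<\lambda$, be models for a vocabulary $L$ of size
$\le\lambda$. In the game of length $\lambda^+$ on $\prod_iM_i$ and
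$\prod_iN_i$, player II has a strategy ensuring that the pairs
$(f_\zeta,g_\zeta)$ chosen satisfy
\[
\{i:M_i\models\phi(f_{\xi_1}(i),\dots,f_{\xi_k}(i))\iff
N_i\models\phi(g_{\xi_1}(i),\dots,g_{\xi_k}(i))\}\in D
\]
for every $L$-formula $\phi$ and all $\xi_1,\dots,\xi_k<\lambda^+$.
\end{proposition}

\begin{proof}
Take $n_i$ and $u^\zeta_i$ from Lemma~\ref{main}. List the $L$-formulas as
$\phi_\alpha$, $\alpha<\lambda$, and let the sets $A_\alpha$ witness
regularity. Apply Ehrenfeucht's theorem to the relations defined in $M_i$
and $N_i$ by the finitely many $\phi_\alpha$ with $i\in A_\alpha$. It
gives II a strategy $\sigma_i$ for $n_i$ rounds on $M_i$ and $N_i$ which
preserves these formulas in both directions.

Player II maintains the following for all $\zeta$ and $i$: the $i$th
coordinates of the moves made in the rounds $\xi\in
u^\zeta_i\cup\{\zeta\}$ form a position played according to $\sigma_i$.
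Suppose this holds before round $\zeta$. By (iv), $u^\zeta_i$ is empty or
equals $u^\gamma_i\cup\{\gamma\}$, where $\gamma<\zeta$ is its maximum. So
the rounds in $u^\zeta_i$ give a position played according to $\sigma_i$,
and by (i) a further round is available. At coordinate $i$, II uses
$\sigma_i$ in this position to answer the $i$th coordinate of I's move.

Given $\phi=\phi_\alpha$, choose $\zeta>\xi_1,\dots,\xi_k$. The required
equivalence holds at every $i\in A_\alpha$ with $\xi_1,\dots,\xi_k\in
u^\zeta_i$. By (iii), the set of these $i$ is in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
It suffices to treat homomorphisms, since we may add negations to
$\Delta$. Introduce a constant $c_a$ for each $a\in M$. By hypothesis,
every finite subset of
\[
\mathrm{Th}(N)\cup\{\phi(c_{a_1},\dots,c_{a_k}):\phi\in\Delta,\
M\models\phi(a_1,\dots,a_k)\}
\]
can be satisfied in $N$. Compactness gives $N'\equiv N$ and a map
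$h:M\to N'$ preserving the formulas of $\Delta$. Apply
Proposition~\ref{glue} with $M_i=N'$ and $N_i=N$. Let I play, for each
$a\in M$ in turn, the constant function with value $h(a)$, and let $g_a$
be the answer of II. For every formula $\phi$ we get
\[
N'\models\phi(h(a_1),\dots,h(a_k))\ \Longrightarrow\
\{i:N\models\phi(g_{a_1}(i),\dots,g_{a_k}(i))\}\in D,
\]
and (\ref{hom}) follows.

For an ultrafilter, the last assertion is \L o\'s's theorem. For any
filter, the display, applied to atomic formulas and their negations, shows
that the elements $h(a)$ of $N'$ and the elements $g_a/D$ of $N^\lambda/D$
satisfy the same quantifier-free formulas.
\end{proof}

\section{Proof of Lemma~\ref{main}}

We first build a structure on $\omega_1$ and transfer it to $\lambda^+$.

\begin{definition}\label{system}
Let $X$ and $U$ be linear orders. A \emph{labelled system} on $(X,U)$
consists of sets $C_n(y)\subseteq X$ and labels $t_n(y)\in U$, for
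$n\in U$ and $y\in X$, and a function $F:U^2\to U$, such that:
\begin{enumerate}
\item[(a)] the sets $C_n(y)$ contain $y$, increase with $n$ under
$\subseteq$, and have union $\{x:x\le y\}$;
\item[(b)] if $x\in C_n(y)$, then $C_n(x)=\{z\in C_n(y):z\le x\}$;
\item[(c)] $t_n$ is one-to-one on $C_n(y)$;
\item[(d)] if $m<n$ and $x\in C_m(y)$, then $t_n(x)=F(t_m(x),t_n(y))$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{exists}
There is a labelled system on $(\omega_1,\omega)$. If $\gap$, there is one
on $(\lambda^+,U)$ for some linear order $U$ of size $\lambda$.
\end{proposition}

\begin{proof}
We define finite sets $C_n(y)$ satisfying (a) and (b) by recursion on
$y<\omega_1$. Put $C_n(0)=\{0\}$. For $y>0$, choose
$y_0\le y_1\le\cdots<y$ such that each $x<y$ is at most some $y_k$. Let
$k(n)$ be the largest $k\le n$ such that $y_j\in C_n(y_{j+1})$ for all
$j<k$, and put
\[
C_n(y)=C_n(y_{k(n)})\cup\{y\}.
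\]
Then (b) is inherited from $y_{k(n)}$. By (a) below $y$, the function
$k(n)$ is nondecreasing and unbounded. By (b) below $y$, we have
$C_n(y)=\{y\}\cup\bigcup_{j\le k(n)}C_n(y_j)$. These two facts give (a)
at $y$.

Let $S_n(y)$ be the finite ordered set $C_n(y)$ equipped with the $n+1$
binary relations ``$x\in C_m(z)$'', $m\le n$. There are countably many
isomorphism types of such structures. Number them by distinct integers,
and let $t_n(y)$ be the number of the type of $S_n(y)$. If $x\in C_n(y)$,
then by (b) $S_n(x)$ is the initial segment of $S_n(y)$ ending at $x$.
Different initial segments have different sizes, so (c) holds.

For (d), let $m<n$ and $x\in C_m(y)$. The label $t_m(x)$ determines $m$
and $k=|C_m(x)|$. By (b), $x$ is the $k$th element of $C_m(y)$, and
$C_m(y)$ is the set of points of $S_n(y)$ that stand in the $m$th relation
to its last point. So $t_m(x)$ and $t_n(y)$ determine the position of $x$
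in $S_n(y)$, and hence determine $t_n(x)$. This defines $F$ on the
relevant pairs; elsewhere let it be $0$.

Being a labelled system is expressed by one first order sentence about a
linear order $X$ with a predicate $U$, a ternary relation and two binary
functions. Transfer therefore gives a labelled system with $|X|=\lambda^+$
and $|U|=\lambda$. By (a) and (c), each set $\{x:x\le y\}$ has size at
most $\lambda$. Hence no subset of size $\le\lambda$ is cofinal in $X$,
and $X$ has a subset $Y$ of order type $\lambda^+$. Replace each $C_n(y)$,
$y\in Y$, by $C_n(y)\cap Y$, keeping $U$, $F$ and the labels. Conditions
(a)--(d) persist.
\end{proof}

Fix a labelled system on $(\lambda^+,U)$ with $|U|=\lambda$. For a finite
set $s\subseteq U$ define a graph $G_s$ on $\lambda^+$ by joining $x<y$ if,
for some $n$,
\[
x\in C_n(y)\qquad\text{and}\qquad n,\ t_n(x),\ t_n(y)\in s .
\]
The least such $n$ is the \emph{level} of the edge. Paths may traverse
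edges in either direction and may repeat vertices. Put
\[
u^\zeta(s)=\{\xi<\zeta:\text{some path in $G_s$ from $\xi$ to $\zeta$ has
no vertex below $\xi$}\}.
\]

\begin{proposition}\label{count}
$|u^\zeta(s)|<2^{|s|^2}$.
\end{proposition}

\begin{proof}
Let $\xi\in u^\zeta(s)$, and follow a witnessing path from $\xi$ to
$\zeta$. First observe:
\begin{itemize}
\item[$(*)$] if the path reaches a vertex $y$ using only edges of level
$\le n$, then $\xi\in C_n(y)$.
\end{itemize}
Indeed, $\xi\in C_n(\xi)$. If $x<x'$ are the ends of one of these edges,
then $\xi\le x$ and $x\in C_n(x')$, so by (b) $\xi\in C_n(x)$ if and only
if $\xi\in C_n(x')$.

Call a step of the path a \emph{record} if its level exceeds the levels of
all earlier steps. Let the records have levels $m_1<\dots<m_r$ and start
at the vertices $y_1=\xi,y_2,\dots,y_r$. Associate with $\xi$ the nonempty
set
\[
K=\{(m_j,t_{m_j}(y_j)):1\le j\le r\}\subseteq s\times s .
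\]
It suffices to recover $\xi$ from $K$ and $\zeta$. The pair in $K$ with
least first coordinate gives $t_{m_1}(\xi)$. For $j<r$ we have
$\xi\in C_{m_j}(y_{j+1})$ by $(*)$, so (d) gives
\[
t_{m_{j+1}}(\xi)=F\bigl(t_{m_j}(\xi),\,t_{m_{j+1}}(y_{j+1})\bigr).
\]
Thus $K$ determines $m_r$ and $t_{m_r}(\xi)$. Finally
$\xi\in C_{m_r}(\zeta)$ by $(*)$, and by (c) no other point of this set
has that label.
\end{proof}

Now we prove Lemma~\ref{main}. Index a family witnessing the regularity of
$D$ as $\langle A_a:a\in U\rangle$, and put
\[
s_i=\{a\in U:i\in A_a\},\qquad u^\zeta_i=u^\zeta(s_i),\qquad
n_i=2^{|s_i|^2}.
\]
Condition (i) is Proposition~\ref{count}, and (ii) holds by definition.

For (iii) it is enough to consider $B=\{\xi\}$. Choose $n$ with
$\xi\in C_n(\zeta)$. For every $i$ in the set $A_n\cap A_{t_n(\xi)}\cap
A_{t_n(\zeta)}\in D$, the pair $\{\xi,\zeta\}$ is an edge of $G_{s_i}$,
and so $\xi\in u^\zeta_i$.

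For (iv), let $\gamma\in u^\zeta_i$ and $\xi<\gamma$. Some path joins
$\gamma$ to $\zeta$ without going below $\gamma$. Appending this path or
its reverse shows that $\xi\in u^\gamma_i$ if and only if
$\xi\in u^\zeta_i$.\qed

\section{Would one level per coordinate suffice?}

This section is not needed for the proofs. Our graph $G_s$ uses several
levels at once, whereas Definition 9 of \cite{KS} uses one level for each
coordinate. As printed in the arXiv version, that definition does not give
condition (iii). We explain why, in the notation used there.

The coordinates are the types $t$ of finite tuples $\vec b$, the filter is
generated by $\lambda$ cones, and $u^a_t$ is empty unless $a$ is
$E^{\xi(\vec b)}$-equivalent to an entry of $\vec b$. If (iii) held, there
would be a type $t^*$ such that $\lambda^+$ points $a$ have
$u^a_t\ne\emptyset$ throughout the cone above $t^*$. Let $t^*$ have length
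$k$, and take $k+3$ of these points. Enlarge a realization of $t^*$ by a
pair $a<a'$ among them for which $\xi(a,a')$ is largest. The resulting
tuple $\vec b$ has at most $k+2$ entries. But the $k+3$ points are
pairwise $E^{\xi(\vec b)}$-inequivalent, by Proposition 7 of \cite{KS} and
clauses (i) and (viii) of $\Box^{b^*}_\lambda$. This is a contradiction.
The statement of the lemma is unaffected, as Section~3 shows.

\section{Ehrenfeucht--Fra\"\i ss\'e games}

For a regular filter on $\lambda$, Shelah \cite[Theorem VI.1.8]{Sh2}
showed that II wins the games of all lengths below $\lambda^+$ on reduced
products of elementarily equivalent models. Hyttinen \cite{H} reached
length $\lambda^+$ for a special class of filters. The general result is
now immediate.

\begin{theorem}[{\cite[Theorem 13]{KS}}]\label{second}
Assume $\gap$. Let $D$ be a regular filter on $\lambda$, and let
$M_i\equiv N_i$, $i<\lambda$, be models for a vocabulary of size
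$\le\lambda$. Then II has a winning strategy in the
Ehrenfeucht--Fra\"\i ss\'e game of length $\lambda^+$ on $\prod_iM_i/D$
and $\prod_iN_i/D$.
\end{theorem}

\begin{proof}
Player II chooses representatives for the moves of I and follows
Proposition~\ref{glue}. An atomic formula holds in a reduced product
exactly when the set of coordinates at which it holds is in $D$. For
corresponding tuples, these two sets of coordinates agree on a member of
$D$. So one is in $D$ if and only if the other is.
\end{proof}

\begin{corollary}
Suppose in addition that $2^\lambda=\lambda^+$ and that all $M_i$ and
$N_i$ have size $\le\lambda^+$. Then $\prod_iM_i/D\cong\prod_iN_i/D$. In
particular, for models of this size the conclusion holds under GCH at
every regular $\lambda$.
\end{corollary}

\begin{proof}
Both reduced products have size at most $(\lambda^+)^\lambda=\lambda^+$.
Let I list all their elements while II follows a winning strategy. The
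pairs played form an isomorphism. The last assertion follows from Chang's
theorem \cite{C}.
\end{proof}

\end{document}
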